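\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}

\newtheorem{assertion}{Assertion}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\begin{frontmatter}

\title{An elementary proof of the extension theorem for products of
pseudocompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Reznichenko's theorem that a
continuous function on a finite product of pseudocompact spaces has a
separately continuous extension to the product of the Stone--\v Cech
compactifications of the factors.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Reznichenko \cite{R94} showed that a continuous real-valued function on the
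product of two pseudocompact spaces has a separately continuous extension to
the product of their Stone--\v Cech compactifications. Reznichenko and
Uspenskij \cite{RU98} obtained the same conclusion for three spaces and asked
about any finite number of spaces. Their question was answered in \cite{R21}:
\emph{if $X_1,\dots,X_n$ are pseudocompact, then every continuous function
$\Phi\colon\prod_{i=1}^nX_i\to\R$ has a separately continuous extension to
$\prod_{i=1}^n\beta X_i$}. It was also shown there that it suffices for $\Phi$
to be continuous, or just extendable, in each pair of variables. We give a new
proof of all three statements (Theorems~\ref{t1}--\ref{t3}).

The proof in \cite{R21} passes through a strengthened three-factor theorem.
That step uses the two-factor theory of \cite{R94}, countable products of
Eberlein compacta, the Preiss--Simon theorem on their pseudocompact subspaces
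\cite{PS74}, and an extension theorem from \cite{RU98} for one pseudocompact
and two countably compact factors. The later criterion in
\cite[Theorem~4]{R22} is deduced from \cite{R21}, and we know of no other
proof for $n$ factors.

None of these results is used below. Our only tool is the fact that a sequence
of nonempty open sets in a pseudocompact space has an accumulation point. As in
\cite{R21}, we compactify the factors one at a time. The difference lies in the
property carried through the induction: it is the absence of \emph{ladders}, a
form of Grothendieck's double limit condition. A ladder involves only countably
many values of the function, and countably many continuous functions cannot
distinguish a point of $\beta X$ from a suitable point of the pseudocompact
space $X$. So a ladder for the extended function gives a ladder for the
original one. This observation (Assertion~\ref{a3}) replaces the whole
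three-factor argument.

The facts about two variables (Assertions~\ref{a1} and~\ref{a2}) are known in
substance, and we prove them in full. The double limit condition and the
recursive construction in Assertion~\ref{a1} go back to Grothendieck
\cite{G52}, and Pt\'ak \cite{P64} used this condition to extend separately
continuous functions of two variables. Ladders are familiar in model theory as
the order property (see \cite{BY14}), which is where the word ``stable'' comes
from. The continuous case of Assertion~\ref{a1} is due to Reznichenko
\cite{R94}, and our argument for it is essentially the last part of the proof
of \cite[Proposition~1]{R22}.

\section{Notation and preliminaries}

Spaces are Tychonoff and nonempty, functions are real-valued, and the indices
$k,l$ run over $\om=\{0,1,2,\dots\}$. A point is an \emph{accumulation point}
of a sequence of sets $(U_k)$ if each of its neighborhoods meets $U_k$ for
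infinitely many $k$; for sequences of points we take singletons. If a
continuous function maps $U_k$ into a closed set $A$ for all large $k$, then it
maps every accumulation point into $A$. In a pseudocompact space, every
sequence $(U_k)$ of nonempty open sets has an accumulation point (apply
\cite[Theorem~3.10.23]{E89} to the decreasing sets $\bigcup_{l\ge k}U_l$).

Let $X$ be pseudocompact. A continuous function $u$ on $X$ is bounded, so it
has a unique continuous extension $\hat u\colon\beta X\to\R$. If
$h\colon X\times Z\to\R$ is continuous in the first variable, then
$\hat h\colon\beta X\times Z\to\R$ denotes the function obtained by extending
each $h(\cdot,z)$ in this way. Thus $\hat h$ is always continuous in the first
variable. The following fact is classical.

\begin{proposition}\label{p1}
Let $X$ be pseudocompact, let $p\in\beta X$, and let $u_0,u_1,\dots$ be
continuous functions on $X$. Then there is $x\in X$ such that
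$u_k(x)=\hat u_k(p)$ for all $k$.
\end{proposition}

\begin{proof}
The open sets
$U_l=\{x\in X: |u_k(x)-\hat u_k(p)|<2^{-l}\text{ for }k\le l\}$ are nonempty
because $X$ is dense in $\beta X$. Any accumulation point of $(U_l)$ is as
required.
\end{proof}

\begin{definition}
A \emph{ladder} for a function $h\colon X\times Y\to\R$ is a pair of sequences
$(x_k)$ in $X$ and $(y_l)$ in $Y$ for which there are disjoint closed sets
$A,B\subset\R$ with
\begin{equation}\label{e1}
h(x_k,y_l)\in A\ \text{ for }k\le l,
\qquad
h(x_k,y_l)\in B\ \text{ for }k>l.
\end{equation}
\end{definition}

\begin{definition}
Let $\Phi\colon\prod_{i=1}^nX_i\to\R$ be separately continuous. A
\emph{section} of $\Phi$ is a function $X_i\times X_j\to\R$, where $(i,j)$ is
an ordered pair of distinct indices, obtained by fixing the other variables.
We call $\Phi$
\begin{itemize}
\item \emph{$2$-separately continuous} \cite{RU98} if every section is
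continuous;
\item \emph{$2$-$\beta$-extendable} \cite{R21} if every section has a
separately continuous extension to $\beta X_i\times\beta X_j$;
\item \emph{stable} if no section has a ladder.
\end{itemize}
\end{definition}

\section{Auxiliary results}

In the first two assertions, $X$ and $Y$ are pseudocompact spaces and
$h\colon X\times Y\to\R$ is separately continuous.

\begin{assertion}\label{a1}
If $h$ has no ladder, or if $h$ is continuous, then
$\hat h\colon\beta X\times Y\to\R$ is separately continuous.
\end{assertion}

\begin{proof}
Suppose that, for some $p\in\beta X$, the function $g=\hat h(p,\cdot)$ is
discontinuous at a point $y_*\in Y$. Replacing $h$ by $ah+b$ with suitable
constants $a\ne0$ and $b$, we may assume that $g(y_*)<0$ and that every
neighborhood of $y_*$ contains a point at which $g>2$.

Put $V_{-1}=Y$ and proceed by recursion on $k$. Given points $y_l$ with
$g(y_l)>2$ for $l<k$, the open set
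\[
O_k=\{x\in X: h(x,y_*)<0\text{ and }h(x,y_l)>2\text{ for }l<k\}
\]
is nonempty, being the trace on $X$ of a neighborhood of $p$. Pick
$x_k\in O_k$. Choose a set $U_k$ with $x_k\in U_k\subset O_k$ and an open set
$V_k$ with $y_*\in V_k\subset V_{k-1}$ so that $h<0$ on $U_k\times V_k$. This
is always possible with $U_k=\{x_k\}$; if $h$ is continuous, we take $U_k$
open instead. Finally, pick $y_k\in V_k$ with $g(y_k)>2$. Then
\begin{equation}\label{e2}
h<0\text{ on }U_k\times V_l\ \text{ for }k\le l,
\qquad
h>2\text{ on }U_k\times\{y_l\}\ \text{ for }k>l.
\end{equation}
In particular, $(x_k)$ and $(y_l)$ form a ladder. This settles the first case.

If $h$ is continuous, let $x\in X$ be an accumulation point of the open sets
$U_k$. By \eqref{e2}, $h(x,y_l)\ge2$ for all $l$. Hence the open sets
$\{v\in V_l: h(x,v)>1\}$ are nonempty and have an accumulation point $y\in Y$,
and $h(x,y)\ge1$. On the other hand, \eqref{e2} gives $h(u,y)\le0$ for every
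$u\in\bigcup_kU_k$, and so $h(x,y)\le0$. This is a contradiction.
\end{proof}

\begin{assertion}\label{a2}
If $\hat h\colon\beta X\times Y\to\R$ is separately continuous, then $h$ has
no ladder.
\end{assertion}

\begin{proof}
Suppose that \eqref{e1} holds, and let $p\in\beta X$ and $q\in\beta Y$ be
accumulation points of $(x_k)$ and $(y_l)$. The continuous function
$\hat h(p,\cdot)$ maps every $y_l$ into $B$, and the continuous function
$h(x_k,\cdot)$ maps $y_l$ into $A$ for $l\ge k$. Hence the values at $q$ of
their extensions to $\beta Y$ lie in $B$ and in $A$, respectively. By
Proposition~\ref{p1}, there is $y\in Y$ such that
\[
\hat h(p,y)\in B
\qquad\text{and}\qquad
h(x_k,y)\in A\ \text{ for all }k.
\]
Since $\hat h(\cdot,y)$ is continuous, the second condition gives
$\hat h(p,y)\in A$. This is impossible because $A\cap B=\varnothing$.
\end{proof}

\begin{assertion}\label{a3}
Let $X_1,\dots,X_n$ be pseudocompact. If $\Phi\colon\prod_{i=1}^nX_i\to\R$ is
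stable, then so is
$\hat\Phi\colon\beta X_1\times X_2\times\dots\times X_n\to\R$.
\end{assertion}

\begin{proof}
The function $\hat\Phi$ is continuous in the first variable by definition. It
is continuous in the $j$th variable, $j>1$, by Assertion~\ref{a1} applied to
the sections of $\Phi$ on $X_1\times X_j$.

Suppose that a section of $\hat\Phi$ in the variables $(i,j)$ has a ladder.
Restoring the fixed coordinates, we obtain points
\[
(p_{kl},z_{kl})\in\beta X_1\times(X_2\times\dots\times X_n)
\]
whose $i$th coordinate depends only on $k$, whose $j$th coordinate depends
only on $l$, and whose other coordinates are constant. Proposition~\ref{p1},
applied to the countably many functions $\Phi(\cdot,z_{kl})$, assigns to each
$p\in\beta X_1$ a point $r(p)\in X_1$ such that
\[
\Phi(r(p),z_{kl})=\hat\Phi(p,z_{kl})\quad\text{for all }k,l.
\]
The coordinates of the points $(r(p_{kl}),z_{kl})$ depend on $k$ and $l$ in
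the same way as before, whether or not $1\in\{i,j\}$, and the values of the
function are unchanged. So these points form a ladder for a section of $\Phi$,
contrary to its stability.
\end{proof}

\section{Main results}

\begin{theorem}\label{t1}
For a separately continuous function $\Phi$ on a product $\prod_{i=1}^nX_i$ of
pseudocompact spaces, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\Phi$ has a separately continuous extension
$\prod_{i=1}^n\beta X_i\to\R$;
\item[\rm(b)] $\Phi$ is $2$-$\beta$-extendable;
\item[\rm(c)] $\Phi$ is stable.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Take sections of the extension.

(b)$\Rightarrow$(c). A separately continuous extension of a section
$h\colon X_i\times X_j\to\R$ coincides with $\hat h$ on $\beta X_i\times X_j$.
By Assertion~\ref{a2}, $h$ has no ladder.

(c)$\Rightarrow$(a). Stability does not depend on the order of the factors,
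and each $\beta X_i$ is pseudocompact. We may therefore apply
Assertion~\ref{a3} to the $n$ variables in turn. The result is an extension of
$\Phi$ to $\prod_{i=1}^n\beta X_i$ which is stable, and in particular
separately continuous.
\end{proof}

\begin{theorem}\label{t2}
Every $2$-separately continuous function on a product $\prod_{i=1}^nX_i$ of
pseudocompact spaces has a separately continuous extension
$\prod_{i=1}^n\beta X_i\to\R$.
\end{theorem}

\begin{proof}
For each section $h$, the function $\hat h$ is separately continuous by
Assertion~\ref{a1}, so $h$ has no ladder by Assertion~\ref{a2}. Now apply
Theorem~\ref{t1}.
\end{proof}

Sections of a continuous function are continuous, so the theorem stated in the
introduction is a special case of Theorem~\ref{t2}.

\begin{theorem}\label{t3}
Every continuous function on a product $\prod_{i=1}^nX_i$ of pseudocompact
spaces has a separately continuous extension $\prod_{i=1}^n\beta X_i\to\R$.
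\end{theorem}

\end{document}
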